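\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}

\title{Model Order Reduction of Parabolic Problems with Time-Dependent Coefficients: Dimension-Free Rates and a Kolmogorov Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
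We study linear parabolic problems whose elliptic operator depends affinely on finitely many parameters that are arbitrary bounded measurable functions of time. From stationary problems in the Laplace domain we construct, for every $n$, a single space of dimension at most $n$ on which the Galerkin error in the energy norm is $O(n^{-\alpha})$ for all parameter signals. The exponent and the constant depend only on the contrast $\kappa$ and on the number of parameters. They are independent of the mesh, the space dimension, the time horizon and the regularity of the coefficients. We then show that algebraic decay is the true behavior. A heat equation with one sinusoidally modulated conductivity, of arbitrarily small amplitude, has Kolmogorov widths of at least $n^{-1/2}$ in $H^1_0$ and $n^{-1/2-1/d}$ in $L^2$, up to logarithms. Thus the barrier known from transport problems also occurs for pure diffusion. Both exponents match our upper bounds as $\kappa\to1$. For large contrast and at least four parameters, the best general exponent is of order $\kappa^{-1/2}$, up to a logarithm.
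\end{abstract}

\section{Introduction}
Many parabolic models are queried with a parameter history rather than a parameter value: a conductivity is switched, a flow rate is controlled, or a coefficient fluctuates at random. A reduced model is useful in this situation only if one space, computed in advance, serves every history. This paper gives upper and lower bounds for the dimension of such a space.

\subsection{Model Order Reduction for Parametric PDEs}
The benchmark for linear model order reduction (MOR) is the Kolmogorov $n$-width of the solution set. For affine elliptic problems with finitely many parameters it decays like $\exp(-cn^{\gamma})$ for some $\gamma>0$ \cite{BC}. See \cite{BG} for parabolic problems with constant parameters. For transport and wave problems the width may decay only like $n^{-1/2}$ \cite{OR,GU}. This is the \emph{Kolmogorov barrier}, and diffusion-dominated problems are the standard example of a class that is expected to avoid it \cite{HPU}.

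Infinitely many parameters can be treated when the parameter set has decaying widths itself \cite{CD,LZ}. The set of bounded measurable signals is not even compact, so these results do not apply to it.

\subsection{MOR for Time-Dependent Coefficients}
Henr\'iquez and Hesthaven \cite{HH} build reduced spaces for parabolic problems from snapshots in the Laplace domain, and justify the construction with the Paley--Wiener theorem. They prove geometric convergence at a mesh-dependent rate. Their coefficients must be independent of time, since otherwise the transformed problem couples all frequencies.

Several methods do accept time-dependent coefficients. These include certified reduced bases \cite{Gr}, balanced truncation \cite{SR}, and bases of nested resolvents derived from Volterra series \cite{Ph}. Their error bounds, where available, involve residuals or Gramians whose decay is not known in advance. The closest a priori results concern Gramians of bilinear systems \cite{BB,JMPR}. They use low-rank or commutator assumptions, or have constants that depend on the matrices. We know of no earlier rate for arbitrary signals in the principal part that depends only on ellipticity, and of no barrier for an affine, uniformly parabolic problem with a fixed source.

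\subsection{Main Contribution}
Consider
\begin{equation}\label{eq:pde}
\partial_tu-\nabla\cdot\Big(\Big(A_0(x)+\sum_{j=1}^P\mu_j(t)A_j(x)\Big)\nabla u\Big)=f
\quad\text{in }\Omega\times\R_+,\qquad \Omega\subset\R^d,
\end{equation}
with a separable source and with contrast $\kappa$. The functions $A_j$ and $\mu_j$ are only bounded and measurable. We prove the following.
\begin{itemize}
\item[(1)] \textbf{A universal rate} (Theorem~\ref{thm:main}). There are spaces of dimension $n$, built without time stepping and without sampling the signals, with Galerkin error at most $Cn^{-\alpha}$ in $L^2(\R_+;H^1_0)$ for all signals. Here $C$ and $\alpha>0$ depend only on $\kappa$ and $P$. Every $\alpha<1/2$ is admissible if $\kappa$ is close enough to $1$.
\item[(2)] \textbf{A Kolmogorov barrier} (Theorem~\ref{thm:barrier}). No exponent above $1/2$ is possible, even for $P=1$, a continuous scalar coefficient, a smooth source, sinusoidal signals and $\kappa$ arbitrarily close to $1$. In the $L^2$ norm the corresponding exponent is $1/2+1/d$. With the parameter frozen, the same problem has widths $O(\exp(-cn^{1/3}))$.
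\item[(3)] \textbf{The role of the contrast} (Corollary~\ref{cor:exp}). In the abstract class covered by (1), the best exponent is $\kappa^{-1/2+o(1)}$ as $\kappa\to\infty$, for every fixed $P\ge4$.
\end{itemize}
We also show that the thermal block escapes the barrier (Proposition~\ref{prop:block}).

The proof of (1) alternates between the two sides of the Paley--Wiener isometry. Multiplication by a signal is harmless in the time domain, and the reference heat flow is harmless in the Laplace domain.

Several ideas are borrowed. Counting ranks along a Neumann series appears in \cite{BC,JMPR}. Lemmas~\ref{lem:sweep} and~\ref{lem:step} are modeled on Cuculescu's stopping argument \cite{Cu} and on the passage from weak to strong noncommutative maximal inequalities \cite{JX}. Trading a small exponent for a convergent series is Meyers' idea \cite{Me}, and the large-contrast estimate uses the splitting of \cite{PR,EM}. The barrier exploits a known effect in homogenization: the effective coefficient depends on the ratio of temporal to spatial scales \cite{BLP}. None of these results is used in the proofs.

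\subsection{Outline}
Section~\ref{sec:model} states the problem, and Section~\ref{sec:method} describes the construction. Section~\ref{sec:analysis} proves the upper bounds. Section~\ref{sec:sharp} examines their sharpness, and Section~\ref{sec:end} collects conclusions and open points.

\section{Problem Model}\label{sec:model}
\subsection{Notation and Functional Spaces}
Let $V\subset H$ be real separable Hilbert spaces with a dense, continuous embedding. They may be finite element spaces. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $V$, to its complexification, or to the operator norm. The Hilbert--Schmidt norm is $\|\cdot\|_\HS$, and $\Pi_W$ is the orthogonal projection onto $W$. We write $\X=L^2(\R_+;V)$ and let operators on $V$ act on $\X$ pointwise in time.

Define $K\in\mathscr L(V)$ by $(Kv,w)=(v,w)_H$. This operator is self-adjoint, nonnegative and injective. By the Paley--Wiener theorem \cite[Section 4.8]{RR}, the Laplace transform $\widehat v$ of $v\in\X$ satisfies
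\begin{equation}\label{eq:PW}
\|v\|_\X^2=\frac1{2\pi}\int_\R\|\widehat v(i\omega)\|^2\,d\omega .
\end{equation}

\subsection{Parabolic Problems with Time-Dependent Coefficients}
\begin{assumption}\label{ass}
We are given $\rho\in(0,1)$, a linear space $\mathbb T\subset\mathscr L(V)$ of dimension at most $P\ge1$, and a subspace $G\subset V$ of dimension at most $m\ge1$. A coefficient $T:\R_+\to\mathbb T$ is \emph{admissible} if it is measurable and $\|T(t)\|\le\rho$ for all $t$. The \emph{contrast} is $\kappa=(1+\rho)/(1-\rho)$.
\end{assumption}

\begin{problem}[Full-Order Problem]\label{prb}
Given an admissible $T$ and $g\in L^2(\R_+;G)$, find $u\in\X$ with $\partial_tu\in L^2(\R_+;V')$ and $u(0)=0$ such that, for a.e.\ $t>0$,
\begin{equation}\label{eq:weak}
\langle\partial_tu(t),v\rangle+(u(t)-T(t)u(t),v)=(g(t),v)\qquad\forall v\in V.
\end{equation}
\end{problem}
The form in \eqref{eq:weak} is bounded and coercive uniformly in $t$, so there is a unique solution \cite[Chapter XVIII]{DL}. Results on $\R_+$ restrict to any finite horizon.

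\begin{remark}[Scope]
For \eqref{eq:pde}, take $V=H^1_0(\Omega)$ with the energy product of a symmetric, uniformly elliptic $A_0$. Let $T(t)$ represent $-\sum_j\mu_j(t)A_j$, and let $g$ be the Riesz representative of $f$.

More generally, let operators $B(t)$ lie in a $P$-dimensional space, with $\|B(t)\|\le c_2$ and $(B(t)v,v)\ge c_1\|v\|^2$. Then $\|I-c_1c_2^{-2}B(t)\|^2\le1-c_1^2/c_2^2$. After rescaling the inner product, Assumption~\ref{ass} holds with $P+1$ in place of $P$. Hence every bounded, coercive, affine family is covered, including nonsymmetric ones. If the $B(t)$ are symmetric, scaling by $2/(c_1+c_2)$ gives $\kappa=c_2/c_1$.

For an initial value $u_0\in V$, pass to $u-e^{-t}u_0$. This adds $e^{-t}(K-I+T(t))u_0$ to the source and increases $m$ by at most $P+1$.
\end{remark}

\subsection{The Reduced Problem and Kolmogorov Widths}
For a finite-dimensional $W\subset V$, the \emph{Galerkin solution} $u_W$ takes values in $W$, vanishes at $t=0$, and satisfies \eqref{eq:weak} for all $v\in W$. For $X\in\{V,H\}$ and a set of trajectories $\U$, define
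\[
d_n(\U;X)=\inf_{W\subset X,\ \dim W\le n}\ \sup_{u\in\U}\Big(\int_0^\infty\dist_X(u(t),W)^2\,dt\Big)^{1/2}.
\]
We abbreviate $d_n(\U)=d_n(\U;V)$. Finally, $\mathcal M$ denotes the set of solutions of Problem~\ref{prb} for all admissible $T$ and all $\|g\|_\X\le1$.

\section{The Laplace Domain Construction}\label{sec:method}
Let $\cR$ and $\cR_W$ be the full and the reduced solution operators for $T=0$, acting on arbitrary sources in $\X$. In the Laplace domain they are multiplication by
\[
R(s)=(I+sK)^{-1},\qquad R_W(s)=(I+s\Pi_WK|_W)^{-1}\Pi_W .
\]
These symbols are contractions for $\Re s\ge0$, so $\cR$ and $\cR_W$ are contractions on $\X$. For an admissible $T$ we have
\begin{equation}\label{eq:fix}
u=\cR(Tu+g),\qquad u_W=\cR_W(Tu_W+g).
\end{equation}

The basic step compresses $R(i\omega)$ on a given set of right-hand sides. For $\omega\ge0$ put $\|v\|_\omega^2=\|v\|^2+\omega\|v\|_H^2$. Let $\dist_\omega(v,W)$ be the distance in this norm from $v$ to the complexification of $W$.

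\begin{algorithm}[Frequency Sweep]\label{alg}
The input is a tolerance $\delta>0$ and a linear map $F:Y\to V$, where $Y$ is a finite-dimensional real Hilbert space. Define
\[
\varepsilon_W(\omega)=\max\{\dist_\omega(R(i\omega)F\xi,W):\ \xi\in Y^{\mathbb C},\ |\xi|=1\}.
\]
Start from $W=\{0\}$. While $\varepsilon_W(\omega)\ge\delta$ for some $\omega\ge0$, take the \emph{largest} such $\omega$ and a maximizing $\xi$. Add the real and imaginary parts of the snapshot $R(i\omega)F\xi$ to $W$.
\end{algorithm}

To treat $T\ne0$, we apply a basis of $\mathbb T$ to the resulting space, sweep again, and repeat. The weights in $F$ and the dimension spent at each stage are specified in Section~\ref{sec:calc}. Three questions arise.
\begin{itemize}
\item[\textsf{Q1}] How many snapshots does one sweep select, when nothing is known about the spectrum of $K$?
\item[\textsf{Q2}] Does the dimension stay under control when sweeps are nested, and is the Galerkin solution accurate?
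\item[\textsf{Q3}] Could a different choice of spaces do substantially better?
\end{itemize}

\section{Analysis of the Construction}\label{sec:analysis}
\subsection{A Dimension-Free Estimate for the Sweep}
\begin{lemma}\label{lem:sweep}
Algorithm~\ref{alg} stops after at most $\pi\|F\|_\HS^2/\delta^2$ steps. Consequently, for every $n\ge0$ there is $W\subset V$ with $\dim W\le n$ such that
\begin{equation}\label{eq:sweep}
\|(\cR-\cR_W)F\xi\|_\X\le\frac{4\|F\|_\HS}{\sqrt{n+1}}\,\|\xi\|_{L^2(\R_+;Y)}
\qquad\forall\xi\in L^2(\R_+;Y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $f$ and $w$ in the complexification of $V$, and set $e(\tau)=R(i\tau)f-w$. Then $e'=-iKR(i\tau)^2f$. Since $\|(I+\tau K)R(i\tau)\|\le\sqrt2$,
\begin{align*}
\frac d{d\tau}\|e(\tau)\|_\tau^2
&=\|K^{1/2}e\|^2+2\Re((I+\tau K)e',e)\\
&\ge\|K^{1/2}e\|^2-2\sqrt2\,\|K^{1/2}R(i\tau)f\|\,\|K^{1/2}e\|
\ \ge\ -2\|K^{1/2}R(i\tau)f\|^2.
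\end{align*}
For an orthonormal basis $(\xi_l)$ of $Y^{\mathbb C}$, put
\[
\Phi_W(\omega)=\sum_l\dist_\omega(R(i\omega)F\xi_l,W)^2,\qquad
\theta(\tau)=2\|K^{1/2}R(i\tau)F\|_\HS^2 .
\]
The first quantity is a squared Hilbert--Schmidt norm, so it does not depend on the basis. Apply the differential inequality with $f=F\xi_l$ and with $w$ the best approximation at $\omega'$. This gives, for every $W$,
\begin{equation}\label{eq:drift}
\Phi_W(\omega)\le\Phi_W(\omega')+\int_\omega^{\omega'}\theta(\tau)\,d\tau,\qquad0\le\omega\le\omega'.
\end{equation}
For $k>0$ we have $\int_0^\infty k(1+\tau^2k^2)^{-1}d\tau=\pi/2$, and $(1+\omega k)/(1+\omega^2k^2)$ tends boundedly to $0$ as $\omega\to\infty$. As $K$ is injective, the spectral theorem yields
\[
\int_0^\infty\theta\,d\tau=\pi\|F\|_\HS^2,\qquad\lim_{\omega\to\infty}\Phi_W(\omega)=0 .
\]

The function $\varepsilon_W$ is continuous and $\varepsilon_W^2\le\Phi_W$, so the largest frequency in the algorithm exists. Let $\omega_j$ and $W_j$ be the successive frequencies and spaces. Enlarging $W$ decreases $\varepsilon_W$, so $\omega_1\ge\omega_2\ge\cdots$. Computing $\Phi$ in a basis that contains the selected $\xi$ shows that
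\[
\Phi_{W_j}(\omega_j)\le\Phi_{W_{j-1}}(\omega_j)-\delta^2 .
\]
We alternate this inequality with \eqref{eq:drift}, starting from $\omega'=\infty$. After $N$ steps we obtain $0\le\Phi_{W_N}(\omega_N)\le\pi\|F\|_\HS^2-N\delta^2$, which is the first claim.

For the second claim, assume $F\ne0$ and take $\delta^2=7\|F\|_\HS^2/(n+1)$. Then $\dim W\le2N<n+1$. For $\omega\ge0$, the form $\mathsf b(v,w)=((I+i\omega K)v,w)$ satisfies
\[
|\mathsf b(v,w)|\le\|v\|_\omega\|w\|_\omega,\qquad|\mathsf b(v,v)|\ge\|v\|_\omega^2/\sqrt2 .
\]
C\'ea's lemma gives $\|(R(i\omega)-R_W(i\omega))F\|\le\sqrt2\,\delta$. Conjugation gives the same bound for $\omega<0$. Now \eqref{eq:sweep} follows from \eqref{eq:PW} and $\sqrt{14}<4$.
\end{proof}

\subsection{A Calculus for Widths}\label{sec:calc}
For $\U\subset\X$ and $\beta>0$, set
\[
|\U|_\beta=\sup_{n\ge0}\,(n+1)^\beta d_n(\U).
\]
Note that $d_0(\U)=\sup_{u\in\U}\|u\|_\X$. The unit ball $\mathcal G$ of $L^2(\R_+;G)$ satisfies $|\mathcal G|_\beta\le m^\beta$.

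\begin{lemma}\label{lem:calc}
\begin{itemize}
\item[(i)] If $|\U_k|_\beta\le M_k$, then the set of all sums $\sum_ku_k$ with $u_k\in\U_k$ satisfies
\[
\Big|\sum_k\U_k\Big|_\beta\le\Big(\sum_kM_k^{1/(1+\beta)}\Big)^{1+\beta},
\]
provided the right-hand side is finite.
\item[(ii)] Let $\mathbb S\subset\mathscr L(V)$ be a linear space of dimension at most $D$. Let $\U'$ consist of all $Su$, where $u\in\U$ and $S:\R_+\to\mathbb S$ is measurable with $\|S(t)\|\le1$. Then $|\U'|_\beta\le D^\beta|\U|_\beta$.
\item[(iii)] If $0<\vartheta\le1$, then $|\U|_{\vartheta\beta}\le|\U|_\beta^\vartheta\,d_0(\U)^{1-\vartheta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $M_k>0$. Let $p_k$ be proportional to $M_k^{1/(1+\beta)}$, with $\sum p_k=1$, and put $n_k=\lceil p_k(n+1)\rceil-1$. Then $\sum n_k\le n$. Adding approximation spaces gives
\[
d_n\Big(\sum_k\U_k\Big)\le\sum_kd_{n_k}(\U_k)\le(n+1)^{-\beta}\sum_kM_kp_k^{-\beta},
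\]
which is the claim.

(ii) The span of $\mathbb SW$ has dimension at most $D\dim W$. Hence $d_N(\U')\le d_n(\U)$ for $n=\lfloor N/D\rfloor$, and $N+1\le D(n+1)$.

(iii) Use $d_n\le d_n^\vartheta d_0^{1-\vartheta}$.
\end{proof}

The next lemma shows that $\cR$ preserves every rate below $1/2$, with no logarithmic loss. This is what allows sweeps to be nested.

\begin{lemma}\label{lem:step}
Let $0<\beta<1/2$, $\Lambda_\beta=35/(1-2\beta)$ and $M>|\U|_\beta$. For every $n\ge0$ there is $W$ with $\dim W\le n$ such that
\[
\sup_{h\in\U}\|(\cR-\cR_W)h\|_\X\le\Lambda_\beta M(n+1)^{-\beta}.
\]
In particular, $|\cR\U|_\beta\le\Lambda_\beta|\U|_\beta$.
\end{lemma}

\begin{proof}
Let $2^J\le n+1<2^{J+1}$. For $0\le j\le J$, choose a space of dimension at most $2^j-1$ that approximates $\U$ within $M2^{-\beta j}$. Let $Y_j$ be the sum of the spaces with indices $0,\dots,j$. The $Y_j$ are nested, $Y_0=\{0\}$, and $\dim Y_j\le2^{j+1}$. Define
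\[
\Delta_j=\Pi_{Y_j}-\Pi_{Y_{j-1}},\qquad w_j^2=2^{-j(1/2+\beta)},\qquad F=\sum_{j=1}^Jw_j\Delta_j:\ Y_J\to V .
\]
For $h\in\U$ we have $\Pi_{Y_J}h=F\xi$ with $\xi=\sum_jw_j^{-1}\Delta_jh$. Moreover, $\|\Delta_jh\|_\X\le M2^{-\beta(j-1)}$. With $\Sigma=\sum_{j=1}^J2^{j(1/2-\beta)}$, it follows that
\[
\|F\|_\HS^2\le2\Sigma,\qquad\|\xi\|_{L^2}^2\le2M^2\Sigma,\qquad\Sigma\le\frac{4(n+1)^{1/2-\beta}}{1-2\beta}.
\]
The last bound uses $1-2^{-x}\ge x/2$ for $0\le x\le1/2$.

Take $W$ from Lemma~\ref{lem:sweep}, and use $\|\cR-\cR_W\|\le2$ on $h-\Pi_{Y_J}h$. Then
\[
\|(\cR-\cR_W)h\|_\X\le\frac{8M\Sigma}{\sqrt{n+1}}+2M2^{-\beta J}
\le\Big(\frac{32}{1-2\beta}+2\sqrt2\Big)M(n+1)^{-\beta}.
\]
The final assertion follows because $\cR_Wh$ takes values in $W$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $\mathscr Q$ be a family of linear contractions on $\X$ with $|\mathscr Q\U|_\beta\le\gamma|\U|_\beta$ for all $\U$. Let $0<r<1$ and $0<\alpha\le\beta$ satisfy $r\gamma^{\alpha/\beta}<1$. If $d_0(\U)\le1$, then
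\[
\big|\{(I-rQ)^{-1}h:\ Q\in\mathscr Q,\ h\in\U\}\big|_\alpha\le C\,|\U|_\beta^{\alpha/\beta},
\]
where $C$ depends only on $\alpha$ and $r\gamma^{\alpha/\beta}$.
\end{lemma}

\begin{proof}
The set $\U_k=\{r^kQ^kh\}$ satisfies $d_0(\U_k)\le r^k$ and $|\U_k|_\beta\le(r\gamma)^k|\U|_\beta$. By Lemma~\ref{lem:calc}(iii),
\[
|\U_k|_\alpha\le(r\gamma^{\alpha/\beta})^k|\U|_\beta^{\alpha/\beta}.
\]
Now sum the Neumann series with Lemma~\ref{lem:calc}(i).
\end{proof}

\subsection{Convergence of the Reduced Model}
\begin{theorem}[Dimension-Free Convergence]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $0<\alpha<\max\{\alpha_1,\alpha_2,\alpha_3\}$, where
\[
\alpha_1=\frac12-18\rho\sqrt P,\qquad
\alpha_2=\min\Big\{\frac14,\frac{\log(1/\rho)}{17+\log P}\Big\},\qquad
\alpha_3=\frac{c_P}{\sqrt\kappa\,(1+\log\kappa)},
\]
and $c_P\in(0,1/4]$ depends only on $P$. There is a constant $C=C(\alpha,\rho,P)$ with the following property. For every $n\ge0$ there is $W\subset V$ with $\dim W\le n$ such that
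\begin{equation}\label{eq:main}
\|u-u_W\|_\X\le C\Big(\frac m{n+1}\Big)^\alpha\|g\|_\X
\end{equation}
for every admissible $T$ and every $g\in L^2(\R_+;G)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: reduction to a width estimate.} Put $h=Tu+g$. By \eqref{eq:fix},
\[
u-u_W=(\cR-\cR_W)h+\cR_WT(u-u_W),
\]
and therefore
\[
\|u-u_W\|_\X\le(1-\rho)^{-1}\|(\cR-\cR_W)h\|_\X .
\]
Let $\mathcal H$ be the set of these $h$, for all admissible $T$ and all $g\in\mathcal G$. Since $\alpha<1/2$, Lemma~\ref{lem:step} reduces the theorem to
\begin{equation}\label{eq:H}
|\mathcal H|_\alpha\le Cm^\alpha .
\end{equation}

\textbf{Step 2: the exponents $\alpha_1$ and $\alpha_2$.} We have $h=(I-\rho Q)^{-1}g$, where $Q=\rho^{-1}T\cR$ is a contraction. By Lemmas~\ref{lem:calc}(ii) and~\ref{lem:step}, this family satisfies the hypothesis of Lemma~\ref{lem:series} with $\gamma=\Lambda_\beta P^\beta$.

If $\alpha<\alpha_1$, take $\beta=\alpha$. Then $\rho\gamma\le35\rho\sqrt P/(1-2\alpha)<1$. If $\alpha<\alpha_2$, take $\beta=1/4$. Then $\gamma^4=70^4P\le e^{17}P$, so $\rho\gamma^{4\alpha}<1$. In both cases Lemma~\ref{lem:series} with $\U=\mathcal G$ gives \eqref{eq:H}.

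\textbf{Step 3: the exponent $\alpha_3$.} Put
\[
\nu=\sqrt{1-\rho^2},\qquad r=\frac\rho{1+\nu}=\frac{1-\nu}\rho=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad S=\frac T\rho .
\]
Then $\log(1/r)\ge1-r\ge\kappa^{-1/2}$. Let $\widetilde\cR$ be the operator $\cR$ formed with $K/\nu$ in place of $K$, and define
\[
\mathcal C=2\widetilde\cR-I,\qquad
B=(S-r)(I-rS)^{-1}=-r+(1-r^2)\sum_{l\ge1}r^{l-1}S^l .
\]
The operator $\mathcal C$ is a contraction, because its symbol is $(\nu-sK)(\nu+sK)^{-1}$. So is $B$, because
\[
\|(I-rS)x\|^2-\|(S-r)x\|^2=(1-r^2)(\|x\|^2-\|Sx\|^2)\ge0 .
\]
Set $v=(1+\nu-T)u=(1+\nu)(I-rS)u$. Then $rBv=(\nu-1+T)u$, so $v+rBv=2\nu u$. Equation \eqref{eq:weak} reads $\nu u=\widetilde\cR(g+rBv)$. Hence
\begin{equation}\label{eq:PR}
v=(I-r\,\mathcal CB)^{-1}\,2\widetilde\cR g,\qquad h=g+\sum_{l\ge1}r^lS^lv .
\end{equation}

The operator $S(t)^l$ is a homogeneous polynomial of degree $l$ in the coordinates of $S(t)$ in $\mathbb T$. It therefore lies in a fixed space of dimension at most $(l+1)^P$. By Lemma~\ref{lem:calc}(i) and (ii), the family of all $B$ increases $|\cdot|_{1/4}$ by at most the factor
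\[
\Big(1+\sum_{l\ge1}r^{4(l-1)/5}(l+1)^{P/5}\Big)^{5/4}\le C_P(1-r)^{-(P+5)/4}\le C_P\kappa^P .
\]
Lemma~\ref{lem:step} applies to $\widetilde\cR$, so $\mathcal C$ increases $|\cdot|_{1/4}$ by at most an absolute factor.

Thus Lemma~\ref{lem:series} applies to $Q=\mathcal CB$, with $\beta=1/4$ and $\gamma=C_P'\kappa^P$, as soon as $\alpha\le1/4$ and $4\alpha\log\gamma<\kappa^{-1/2}$. This holds for $\alpha<\alpha_3$ if $c_P$ is small enough. Taking $\U=\widetilde\cR\mathcal G$, we find that the set of all $v$ satisfies $|\cdot|_\alpha\le Cm^\alpha$. The second formula in \eqref{eq:PR} and Lemma~\ref{lem:calc}(i) and (ii) now give \eqref{eq:H}.
\end{proof}

\begin{corollary}\label{cor:L2}
Let $V=H^1_0(\Omega)$, with any equivalent norm, and $H=L^2(\Omega)$, where $\Omega\subset\R^d$ is bounded. For $\alpha$ as in Theorem~\ref{thm:main}, there is a constant $C$ such that for all $n\ge1$
\[
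d_n(\mathcal M;V)\le Cn^{-\alpha},\qquad d_n(\mathcal M;H)\le Cn^{-\alpha-1/d}.
\]
\end{corollary}

\begin{proof}
The first bound follows from \eqref{eq:main}. Let $Z$ be spanned by the first $n$ Dirichlet eigenfunctions of the Laplacian. By Weyl's law, $\dist_H(v,Z)\le Cn^{-1/d}\|v\|$ for all $v\in V$. Apply this to $v=u(t)-u_W(t)$ and use the space $W+Z$, of dimension at most $2n$.
\end{proof}

\section{Sharpness of the Rates}\label{sec:sharp}
Both lower bounds rest on the following standard observation.

\begin{lemma}\label{lem:count}
Let $e_1,\dots,e_N$ be orthonormal in a Hilbert space. Suppose that $(x_i,e_j)=0$ for $i\ne j$ and $|(x_j,e_j)|\ge\sigma$ for all $j$. If $\dim W\le N/2$, then $\max_j\dist(x_j,W)\ge\sigma/\sqrt2$.
\end{lemma}

\begin{proof}
Let $W'$ be the projection of $W$ onto the span of the $e_j$. Then $\dist(x_j,W)\ge\sigma\dist(e_j,W')$, and $\sum_j\dist(e_j,W')^2=N-\dim W'\ge N/2$.
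\end{proof}

\subsection{A Kolmogorov Barrier for the Heat Equation}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain. Take $H=L^2(\Omega)$ and $V=H^1_0(\Omega)$ with $(v,w)=\int\nabla v\cdot\nabla w$. Then $K=(-\Delta)^{-1}$ is compact. Fix a Dirichlet eigenfunction $\phi$ with eigenvalue $\lambda$, and a real $y\in C_c^\infty(0,1)$ with $\|y\|_{L^2}=1$.

For $|z|\le1$ and $\omega\ge1$, let $u_{z,\omega}$ solve
\begin{equation}\label{eq:ex}
\partial_tu-\nabla\cdot\big((1+z\cos(\omega t)\,\psi(x))\nabla u\big)=(y'(t)+\lambda y(t))\,\phi(x)
\end{equation}
with zero initial and boundary values. Let $\mathcal S$ be the set of these solutions, cut off at time $t=1$.

\begin{theorem}[Kolmogorov Barrier]\label{thm:barrier}
For every $\rho\in(0,1)$ there is $\psi\in C(\overline\Omega)$, with $|\psi|\le\rho$ and infinitely differentiable except at one point, such that for some $c>0$ and all $n\ge2$
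\[
d_n(\mathcal S;H^1_0)\ge\frac{c\,n^{-1/2}}{(\log n)^{d+2}},\qquad
d_n(\mathcal S;L^2)\ge\frac{c\,n^{-1/2-1/d}}{(\log n)^{d+6}} .
\]
\end{theorem}

The coefficient $\psi$ will consist of small cells, each oscillating much faster than the one before. A cell follows the signal only if its own diffusion time is shorter than $1/\omega$. Increasing $\omega$ therefore switches the cells off one after another, like a moving front.

\begin{proof}
Define $T_\psi$ by $(T_\psi v,w)=-\int\psi\nabla v\cdot\nabla w$, so that $\|T_\psi\|\le\rho$. Put
\[
p=T_\psi\phi,\qquad E(\omega)=\Re R(i\omega)=(I+\omega^2K^2)^{-1}.
\]
The constants in Steps 1 and 2 are independent of $\psi$ and $\omega$.

\textbf{Step 1: separating the orders in $z$.} By \eqref{eq:fix}, $u_{z,\omega}=\sum_{k\ge0}z^ku^{(k)}$, where
\[
u^{(0)}=y\phi,\qquad u^{(k+1)}=\cR[\cos(\omega t)T_\psi u^{(k)}],\qquad\|u^{(k)}\|_\X\le\rho^k\|\phi\| .
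\]
Let $X\in\{V,H\}$, and suppose that $W\subset X$ approximates $\mathcal S$ within $\varepsilon$ in $L^2(0,1;X)$. Let $\Pi$ be the $X$-orthogonal projection onto $W$. For $L\ge2$, the polynomial $\sum_{k\le L}z^k(I-\Pi)u^{(k)}$ has norm at most $\varepsilon+C\rho^L$ on $[-1,1]$.

Bernstein's inequality states that a trigonometric polynomial $\mathsf t$ of degree $L$ satisfies $\|\mathsf t'\|_\infty\le L\|\mathsf t\|_\infty$. Substitute $z=\sin\vartheta$, test with unit vectors, and differentiate once or twice at $\vartheta=0$. This gives
\begin{equation}\label{eq:bern}
\|(I-\Pi)u^{(k)}\|_{L^2(0,1;X)}\le CL^k(\varepsilon+\rho^L),\qquad k=1,2 .
\end{equation}

\textbf{Step 2: averaging in time.} The resolvent identity and $\|KR(i\omega)\|\le1/\omega$ give $\|R(i\tau)-R(i\omega)\|\le|\tau-\omega|/\omega$. By \eqref{eq:PW}, for every vector $x$,
\begin{equation}\label{eq:avg}
\big\|\cR[ye^{i\omega t}x]-ye^{i\omega t}R(i\omega)x\big\|_\X\le\omega^{-1}\|y'\|_{L^2}\|x\| .
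\end{equation}
Hence, with errors measured in $\X$,
\[
2\cos(\omega t)\,u^{(1)}=y\,E(\omega)p+y\,\Re\big(e^{2i\omega t}R(i\omega)p\big)+O(1/\omega).
\]
We integrate this against $y$. We also apply $\cR T_\psi$ to it and then integrate against $y$. The oscillating term contributes $O(1/\omega)$ in both cases, by $\int y^2e^{2i\omega t}dt=O(1/\omega)$ and by \eqref{eq:avg} at frequency $2\omega$. With errors measured in $V$, we obtain
\begin{align*}
2\int_0^1y\cos(\omega t)\,u^{(1)}dt&=E(\omega)p+O(1/\omega),\\
2\int_0^1y\,u^{(2)}dt&=\mathsf N\,T_\psi E(\omega)p+O(1/\omega),
\qquad\mathsf N=\frac1{2\pi}\int_\R|\widehat y(i\tau)|^2E(\tau)\,d\tau .
\end{align*}
The operator $\mathsf N$ is a function of $K$ with values between two positive constants. It is therefore boundedly invertible on $H$. Together with \eqref{eq:bern}, this shows that for all $\omega\ge1$
\begin{align}
\dist_V(E(\omega)p,W)&\le CL(\varepsilon+\rho^L)+C/\omega&&\text{if }X=V,\label{eq:dV}\\
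\dist_H(T_\psi E(\omega)p,\mathsf N^{-1}W)&\le CL^2(\varepsilon+\rho^L)+C/\omega&&\text{if }X=H.\label{eq:dH}
\end{align}

\textbf{Step 3: the microstructure.} Choose a closed cube in $\Omega$ on which $\partial_1\phi$ does not vanish. Inside it, line up disjoint open cubes $Q_l$ of side $c_0l^{-2}$, $l\ge1$, which accumulate at a single point. Split $Q_l$ into $2^{ld}$ congruent cells, called the cells of level $l$. Enumerate all cells $D_1,D_2,\dots$ level by level. Let $x^j$, $\ell_j$ and $l_j$ be the center, side and level of $D_j$.

Fix a nonzero $\chi\in C_c^\infty((-\frac14,\frac14)^d)$ with $0\le\chi\le1$, and set
\[
\chi_j(x)=\frac\rho{l_j}\,\chi\Big(\frac{x-x^j}{\ell_j}\Big),\qquad
\psi_j=\chi_j\cos(k_jx_1),\qquad\psi=\sum_j\psi_j .
\]
For any wave numbers $k_j$, the function $\psi$ has the stated size and regularity. Moreover, $p=\sum_jp_j$ in $V$, where $p_j=T_{\psi_j}\phi$. Define $w_j,q_j\in V$ by
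\[
w_j=-k_j^{-1}\chi_j\,\partial_1\phi\,\sin(k_jx_1),\qquad
(q_j,v)=\frac12\int\chi_j^2\,\partial_1\phi\,\partial_1v\quad\forall v\in V.
\]
For fixed $j$ and $k_j\to\infty$, the following limits hold.
\begin{itemize}
\item[(a)] $\nabla w_j=-\chi_j\partial_1\phi\cos(k_jx_1)\,\mathbf e_1+O(1/k_j)$. Hence $w_j\rightharpoonup0$ in $V$, and $\|w_j\|^2\to\frac12\int\chi_j^2|\partial_1\phi|^2$.
\item[(b)] $\|p_j-w_j\|\to0$. Indeed, $-\Delta p_j=\nabla\cdot(\psi_j\nabla\phi)$ and $-\Delta w_j$ have the same leading term $-k_j\chi_j\partial_1\phi\sin(k_jx_1)$. Their difference tends to zero weakly in $L^2$, hence strongly in $H^{-1}$.
\item[(c)] $T_{\psi_j}w_j\to q_j$ weakly in $V$, hence strongly in $H$. This follows from (a) and $\cos^2(k_jx_1)\rightharpoonup\frac12$.
\end{itemize}

We now choose $k_1,\omega_1,k_2,\omega_2,\dots$ in this order. Given the earlier numbers, take $k_j$ so large that $\|w_j\|^2\ge\frac14\int\chi_j^2|\partial_1\phi|^2$ and
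\[
\|p_j-w_j\|+\|T_{\psi_j}w_j-q_j\|_H+\sum_{1\le i<j}\|(I-E(\omega_i))p_j\|\le2^{-j}.
\]
This is possible by (a)--(c), because each $I-E(\omega_i)$ is compact and $p_j\rightharpoonup0$. Next, $E(\omega)\to0$ strongly as $\omega\to\infty$. So we can take $\omega_j\ge2^j$ with $\|E(\omega_j)(p_1+\dots+p_j)\|\le2^{-j}$.

With these choices, $\|E(\omega_i)p-\sum_{j>i}p_j\|\le2^{1-i}$ for all $i$. Also $T_\psi w_j=T_{\psi_j}w_j$, because $w_j$ is supported in $D_j$. Consequently, for $j\ge2$,
\begin{equation}\label{eq:diff}
\big\|(E(\omega_{j-1})-E(\omega_j))p-w_j\big\|
+\big\|T_\psi(E(\omega_{j-1})-E(\omega_j))p-q_j\big\|_H\le C2^{-j}.
\end{equation}

\textbf{Step 4: counting.} Let $n$ be large and $\dim W\le n$. Let $l$ be the first level with $2^{ld}\ge2n$. Then $l\simeq\log n$. The cells of this level have side $\ell\simeq n^{-1/d}l^{-2}$ and indices $j\ge2^{1-d}n$. Choose $L\simeq\log n$ with $\rho^L\le n^{-3}$.

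For $X=V$, the functions $w_j$ of level $l$ are orthogonal, since their supports are disjoint. Their norms are at least $c\,l^{-1}\ell^{d/2}\simeq n^{-1/2}l^{-d-1}$. Lemma~\ref{lem:count}, \eqref{eq:dV} and \eqref{eq:diff} give
\[
c\,n^{-1/2}(\log n)^{-d-1}\le C(\varepsilon+n^{-3})\log n+C\,2^{-2^{1-d}n}.
\]

For $X=H$, fix $\eta\in C_c^\infty((-\frac12,\frac12)^d)$ with $\eta(x)=x_1$ on $(-\frac14,\frac14)^d$. Put $\eta_j(x)=\ell\,\eta((x-x^j)/\ell)$. The functions $-\Delta\eta_j$ are orthogonal in $H$, with norms $C\ell^{d/2-1}$. Furthermore,
\[
(q_i,-\Delta\eta_j)_H=(q_i,\eta_j)=\frac{\delta_{ij}}2\int\chi_j^2\,\partial_1\phi,
\]
and for $i=j$ this has modulus at least $c\,l^{-2}\ell^d$. So Lemma~\ref{lem:count} applies to the $q_j$ with $\sigma=c\,l^{-2}\ell^{1+d/2}$. Together with \eqref{eq:dH} and \eqref{eq:diff}, it gives
\[
c\,n^{-1/2-1/d}(\log n)^{-d-4}\le C(\varepsilon+n^{-3})(\log n)^2+C\,2^{-2^{1-d}n}.
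\]
These two inequalities prove the theorem for large $n$. The remaining $n$ follow from the monotonicity of the widths.
\end{proof}

By Corollary~\ref{cor:L2} with $P=1$, the two exponents in Theorem~\ref{thm:barrier} are optimal up to $18\rho$, and $\rho$ may be as small as we like.

\begin{remark}[Frozen Parameters]
For $\omega=0$, problem \eqref{eq:ex} has widths $O(\exp(-cn^{1/3}))$ in $V$. Indeed, $\widehat u(i\tau)$ is then a fixed square-integrable scalar function of $\tau$ times
\[
(I-zR(i\tau)T_\psi)^{-1}R(i\tau)\phi .
\]
This vector is $O(1/|\tau|)$ for large $\tau$. It is holomorphic and uniformly bounded near $z\in[-1,1]$ and near each of the intervals $[-1,1]$ and $\pm[2^j,2^{j+1}]$ in $\tau$, on neighborhoods of fixed relative size. Polynomials of degree $L$ in $(z,\tau)$ on $O(L)$ intervals therefore give accuracy $e^{-cL}$ with $O(L^3)$ vectors. The barrier is thus caused by the time dependence.
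\end{remark}

\subsection{Large Contrast}
Let $\alpha^*(\rho,P)$ be the supremum of all $\alpha$ for which \eqref{eq:main} holds, with a constant $C(\alpha,\rho,P)$, for all problems satisfying Assumption~\ref{ass}.

\begin{proposition}\label{prop:tree}
For $P\ge4$ we have $\alpha^*(\rho,P)\le\dfrac\pi{\log2}\,\dfrac{\sqrt\kappa}{\kappa-1}$, even if $\mathbb T$ consists of symmetric operators.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of finite words in the letters $1,2,3$ with no two consecutive letters equal. For a letter $a$, let $wa$ be the word $w$ with $a$ appended, or with its last letter deleted if that letter is $a$. Take $V=H=\ell^2(\Gamma)$, with basis $(e_w)$, and define
\[
X_ae_w=e_{wa},\qquad Ze_w=(-1)^{|w|}e_w,\qquad\mathbb T=\operatorname{span}\{Z,X_1,X_2,X_3\}.
\]
These operators are symmetric involutions, and $X_aZ=-ZX_a$. Hence, for a given $w$ and $a$,
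\[
T=\rho\big((-1)^{|w|}\cos\vartheta\,Z+\sin\vartheta\,X_a\big)
\]
has norm $\rho$. Identify the plane spanned by $e_w$ and $e_{wa}$ with $\mathbb C$, by $e_w=1$ and $e_{wa}=i$. On this plane $T\zeta=\rho e^{i\vartheta}\bar\zeta$.

With $\nu=\sqrt{1-\rho^2}$, choose $e^{i\vartheta(t)}=(\rho+i\nu)e^{2i\rho\nu t}$. Then $\zeta(t)=e^{(-\nu^2+i\rho\nu)t}$ solves $\zeta'+\zeta=T\zeta$. In time $\pi/(2\rho\nu)$, this signal carries $e_w$ to $e^{-b}e_{wa}$, where
\[
b=\frac{\pi\nu}{2\rho}=\frac{\pi\sqrt\kappa}{\kappa-1}.
\]

Take $g=\mathbf 1_{(0,1)}e_\emptyset$ and $T=0$ on $(0,1)$, so that $u(1)=(1-e^{-1})e_\emptyset$. Concatenating $k$ of the above signals, we reach $(1-e^{-1})e^{-kb}e_w$ for any of the at least $2^k$ words of length $k$. Afterwards set $T=0$, so that this state decays like $e^{-t}$. Lemma~\ref{lem:count} gives $d_n(\mathcal M)\ge ce^{-kb}$ for $n=2^{k-1}$. Hence $\alpha^*\le b/\log2$.
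\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:barrier} and Proposition~\ref{prop:tree} combine as follows.

\begin{corollary}\label{cor:exp}
For all $\rho\in(0,1)$ and $P\ge1$,
\[
\alpha^*>0,\qquad\frac12-18\rho\sqrt P\le\alpha^*\le\frac12 .
\]
For $P\ge4$ and $\kappa\ge2$,
\[
\frac{c_P}{\sqrt\kappa\,(1+\log\kappa)}\le\alpha^*\le\frac{10}{\sqrt\kappa}.
\]
\end{corollary}

\subsection{The Thermal Block}
The example of Theorem~\ref{thm:barrier} contains infinitely many spatial scales. With finitely many rectangular materials the barrier disappears, however rough the signals are. The proof is the classical argument for geometric meshes, applied in one coordinate at a time.

\begin{proposition}\label{prop:block}
Split $\Omega=(0,1)^d$ into $M^d$ congruent cubes. Let $a$ and $f$ be measurable and constant in $x$ on each cube, with $1\le a\le\kappa$ and $\|f\|_{L^2(\Omega\times\R_+)}\le1$. Let $\U$ be the set of all solutions of $\partial_tu-\nabla\cdot(a\nabla u)=f$ with zero initial and boundary values. Then
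\[
d_n(\U;L^2)\le3d\,2^{-L}\qquad\text{whenever }L\in\mathbb N\text{ and }n\ge(56\sqrt\kappa\,ML^2)^d .
\]
\end{proposition}

\begin{proof}
All norms in this proof are space-time $L^2$ norms. The energy estimate gives $\|\nabla u\|\le1$.

Fix a direction $i$ and a grid interval $I$. In the slab $x_i\in I$, any difference quotient $v$ of $u$ in $x_i$ solves the homogeneous equation, with zero values at $t=0$ and on $\partial\Omega$. Testing with $\zeta(x_i)^2v$ for a cutoff $\zeta$ gives $\|\zeta\nabla v\|\le2\sqrt\kappa\,\|\zeta'v\|$. We iterate this with $L$ nested cutoffs. On a slab $x_i\in J\subset I$ with $\dist(J,\partial I)\ge\delta$, we get
\[
\|\partial_i^{L+1}u\|\le(2\sqrt\kappa\,L/\delta)^L .
\]
If $|J|\le\delta/(12\sqrt\kappa)$, Taylor's formula and $L^L\le e^LL!$ show that polynomials of degree $L$ in $x_i$ approximate $u$ on this slab within $2^{-L}|J|$.

Partition $I$ into at most $26\sqrt\kappa L$ such intervals and two end intervals of length $2^{-L}|I|$. On each end interval, constants give an error of at most $2^{-L}|I|$. The $L^2$ projection $\Pi_i$ onto piecewise polynomials of degree $L$ in $x_i$ therefore satisfies $\|u-\Pi_iu\|\le3\cdot2^{-L}$. Its one-dimensional range has dimension at most $56\sqrt\kappa\,ML^2$. Finally, $\|u-\Pi_1\cdots\Pi_du\|\le\sum_i\|u-\Pi_iu\|$.
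\end{proof}

\section{Concluding Remarks}\label{sec:end}
The Laplace transform remains an effective tool for model reduction when the coefficients depend on time, but the general rate changes from stretched exponential to algebraic. We return to the questions of Section~\ref{sec:method}.
\begin{itemize}
\item[\textsf{A1}] A sweep from high to low frequencies selects at most $\pi\|F\|_\HS^2/\delta^2$ snapshots, whatever the spectrum (Lemma~\ref{lem:sweep}).
\item[\textsf{A2}] Each nested sweep costs only a constant factor at any rate below $1/2$ (Lemma~\ref{lem:step}). This yields an algebraic Galerkin error bound for every contrast and all measurable signals (Theorem~\ref{thm:main}).
\item[\textsf{A3}] In general, no linear spaces do substantially better. The exponents $1/2$ and $1/2+1/d$ are sharp for the heat equation in the limit of small contrast, and $\kappa^{-1/2}$ is the right order, up to a logarithm, for large contrast (Theorem~\ref{thm:barrier} and Corollary~\ref{cor:exp}). Faster decay requires additional structure, as in Proposition~\ref{prop:block}.
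\end{itemize}

Several points remain open. We have not determined $\alpha^*$ exactly. The example in Proposition~\ref{prop:tree} is an abstract parabolic system, and we do not know whether scalar diffusion equations attain the order $\kappa^{-1/2}$. The $L^2$ rate in Corollary~\ref{cor:L2} concerns best approximation, not the Galerkin solution. Finally, we have bounded the dimension of the reduced spaces but not the cost of locating the frequencies in Algorithm~\ref{alg}, and we report no numerical experiments.

\end{document}
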